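# Joint bounds on the lightest and the flavour changing Higgs bosons in supersymmetric left-right models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in supersymmetric left-right models the upper bound on the lightest Higgs mass $m_h$ decreases when the flavour changing Higgs doublet, of mass $m_H$, becomes heavy compared with $W_R$. The bounds hold at tree level for arbitrary soft terms and phases. In the $R$-parity conserving model with $B-L$ neutral triplets we obtain $m_h\le M_0\min(1,M_*/m_H)$, where $M_0/v$ and $M_*/M_{W_R}$ are explicit functions of dimensionless couplings. For $g_L=g_R=g$ and triplet couplings not exceeding $g$, this gives $m_hm_H\le\sqrt2\,M_WM_{W_R}$. We prove that the general bound is the least possible one for every $m_H/M_{W_R}$, provided the triplet–bidoublet coupling is not too small. We also show that the bound previously published for this model can be violated. In the minimal model we obtain $m_hm_H^2\le\sqrt2\,M_WM_{W_R}^2$, up to a small lepton mass correction. We then include the leading quark–squark loops, and bound the mass of the doubly charged Higgs boson.

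## 1 Introduction

Supersymmetry fixes the quartic Higgs couplings in terms of gauge and Yukawa couplings. Raising the soft masses therefore cannot make the lightest Higgs boson heavy at tree level. In the minimal supersymmetric standard model (MSSM) its mass is at most $M_Z$, well below the observed 125 GeV, and it is important to know how much room an extended gauge group provides. Supersymmetric left-right models (SLRM), based on $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, are a natural case to study, since they contain $R$-parity in their gauge symmetry and accommodate the see-saw mechanism.

Huitu, Pandita and Puolamäki [1] considered three versions of the SLRM:

- (A) the minimal model, in which a right-handed sneutrino has a vacuum expectation value (VEV) [2];
- (B) the $R$-parity conserving model with additional triplets $\Omega_L$ and $\Omega_R$ [3];
- (C) a model with non-renormalizable terms.

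Following the method of Comelli and Espinosa [4], they gave for all three the bound

$$m_h^2\le\tfrac12(g_L^2+g_R^2)\,v^2\cos^22\beta,\qquad v\simeq174\ {\rm GeV},\tag{1}$$

when the left-handed sneutrino VEV vanishes. For $g_L=g_R$ the maximum is $\sqrt2M_W\simeq113$ GeV, a value found earlier in a related model [5]. Mixing with the scalar partner of the $Z'$ restores the MSSM bound when the soft terms are small compared with the right-handed scale [6, 7, 8]. The size of that effect depends on the soft terms, and (1) has remained the standard bound independent of them [9, 10].

Equation (1) makes no reference to the flavour changing Higgs doublet. In the absence of cancellations, meson mixing puts its mass at tens of TeV [11, 12]. In model (A) this mass comes from a $D$-term. Pospelov [11] observed, for a particular alignment of the VEVs, that it is then limited by $M_{W_R}$. In model (B) it also receives a contribution from a free trilinear soft term, so one might expect that it can be raised at will.

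We show that this is not so. The trilinear term also mixes the light Higgs boson with the neutral triplet scalars. Stability of the doubly charged direction limits the masses of those scalars, and the mixing therefore lowers $m_h$ by a calculable amount. Our main result is the resulting bound (22), together with its optimality.

The paper is organized as follows. Section 2 describes the Higgs sector and defines $m_H$. Section 3 contains the tree-level bounds, and section 4 the radiative corrections. The quark masses and the decoupling limit are discussed in section 5, and the doubly charged Higgs boson in section 6. We conclude in section 7. Appendix A gives the scalar potential, and Appendix B constructs vacua which approach the bound.

## 2 The Higgs sector of the models

We use the normalizations of [1]. The Higgs superfields are two bidoublets $\Phi_{1,2}$, the $SU(2)_R$ triplets $\Delta_R$ and $\delta_R$ with $B-L=\mp2$, and their left-handed partners. Model (B) also has the triplets $\Omega_{L,R}$ with $B-L=0$. Its superpotential is

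$$\begin{aligned}W={}&\mu_{ab}{\rm Tr}(i\tau_2\Phi_a^Ti\tau_2\Phi_b)+\mu_{2R}{\rm Tr}\,\Delta_R\delta_R+\tfrac12\mu_{\Omega_L}{\rm Tr}\,\Omega_L^2+\tfrac12\mu_{\Omega_R}{\rm Tr}\,\Omega_R^2+a_R{\rm Tr}\,\Delta_R\Omega_R\delta_R\\&+\alpha_L{\rm Tr}(\Omega_L\Phi_1i\tau_2\Phi_2^Ti\tau_2)+\alpha_R{\rm Tr}(\Omega_Ri\tau_2\Phi_1^Ti\tau_2\Phi_2)+\dots\end{aligned}\tag{2}$$

The omitted terms are at least quadratic in quarks, leptons, $\Delta_L$ and $\delta_L$, whose VEVs vanish in this model. Couplings of $\Omega_{L,R}$ to two identical bidoublets are identically zero. The soft terms are arbitrary, and all parameters may be complex.

By a vacuum we mean a charge conserving stationary point of the potential with no negative squared masses. The VEVs are

$$\langle\Phi_a\rangle={\rm diag}(d_a,u_a),\quad\langle\Delta_R\rangle=x\tau^+,\quad\langle\delta_R\rangle=y\tau^-,\quad\langle\Omega_R\rangle=\frac{\omega\tau_3}{\sqrt2},\quad\langle\Omega_L\rangle=\frac{\omega_L\tau_3}{\sqrt2},\tag{3}$$

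with $\tau^\pm=(\tau_1\pm i\tau_2)/2$. We write

$$v^2=|u|^2+|d|^2,\quad c=\frac{|u|^2-|d|^2}{v^2},\quad s=\frac{2u^\dagger d}{v^2},\quad p=\frac{2(u_1d_2-u_2d_1)}{v^2}.\tag{4}$$

Thus $|c|=|\cos2\beta|$, and

$$n\equiv1-|s|^2=c^2+|p|^2.\tag{5}$$

The alignment usually assumed, $u_1=d_2=0$, has $n=1$. We take $n>0$, since otherwise the bounds (1) and (14) below already give $m_h=0$.

Let $X_i$ be the VEVs of the $SU(2)_L$ singlets, with $SU(2)_R$ quantum numbers $T_i$ and $T_{3i}$. Define

$$D=\sum_iT_{3i}|X_i|^2,\qquad f^2=2\sum_i\big[T_i(T_i+1)-T_{3i}^2\big]|X_i|^2.\tag{6}$$

In model (B), $D=|x|^2-|y|^2$ and $f^2=2R^2+4|\omega|^2$, where $R^2=|x|^2+|y|^2>0$. The heavier charged gauge boson satisfies $M_{W_R}^2\ge\frac12g_R^2(f^2+v^2)$, because the right-hand side is a diagonal element of the gauge boson mass matrix. Equality is approached for $v\ll f$.

To identify the flavour changing state, we rotate the bidoublets by $\Phi_a\to\Phi_ae^{i\theta\tau_2}$ and keep all other fields fixed. As shown in section 3, the potential changes by

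$$V-V_0=2\Sigma\,v^2\sin^2\theta,\tag{7}$$

which defines $\Sigma$. In the space of singly charged fields $(\phi_a^+,\phi_a^{-*})$, the tangent to this rotation is $e_R=(d,-u^*)$. An $SU(2)_L$ rotation gives $e_L=(u,-d^*)$. Both vectors have squared norm $v^2$, and their scalar product has modulus $|s|v^2$.

The Goldstone direction $G_R$ consists of $e_R$ and a component of squared norm $f^2$ along the $X_i$. The Goldstone direction $G_L$ consists of $e_L$ and a component along $\Omega_L$. The part of $e_R$ orthogonal to both therefore has squared norm

$$\nu\ge\min_k\big(|1-k|^2nv^2+|k|^2f^2\big)=\frac{nv^2f^2}{f^2+nv^2},\tag{8}$$

with equality if $\omega_L=0$. We call the corresponding normalized state $H^+$. For $v\ll f$ it belongs to the doublet which couples to down quarks through the up quark mass matrix.

We define $m_H^2$ as the expectation value of the squared mass matrix in the state $H^+$. It is a weighted mean of physical squared masses. **All the bounds below therefore remain valid if $m_H$ is replaced by the lightest charged Higgs mass.** Equation (7) gives $m_H^2=2\Sigma v^2/\nu$, and so

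$$\Sigma\ge\frac14g_R^2f^2\,n\,\frac{m_H^2}{M_{W_R}^2}.\tag{9}$$

## 3 The tree-level upper bound on the lightest Higgs mass

We denote by $m_h$ the lightest neutral Higgs mass. The neutral trial directions used below are real rescalings of VEVs, which are orthogonal to the Goldstone directions. If $CP$ is conserved they are $CP$-even, and $m_h$ may be taken to be the lightest $CP$-even mass.

**Case (A).** We allow any number of bidoublets and any set of fields $X_i$. We assume only that the bidoublets have no trilinear couplings other than those to quarks and leptons. As in (1), we take the left-handed sneutrino and triplet VEVs to vanish.

Two terms change under the rotation of the bidoublets. One is the $D$-term $\frac12g_R^2cv^2D\cos2\theta$. The other is the lepton $F$-term $|m_D\sigma|^2\cos^2\theta+|m_\ell\sigma|^2\sin^2\theta$. Here $\sigma$ is the vector of right-handed sneutrino VEVs, and $m_D$ and $m_\ell$ are the neutral and charged lepton Dirac mass matrices. Hence (7) holds with

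$$2\Sigma v^2=-g_R^2cv^2D+|m_\ell\sigma|^2-|m_D\sigma|^2.\tag{10}$$

Since $|T_3|\le T(T+1)-T_3^2$, we have $|D|\le f^2/2$. Also $|\sigma|^2\le f^2$. Equation (9) then gives

$$n\,\frac{m_H^2}{M_{W_R}^2}\le|c|+\epsilon_\ell,\qquad\epsilon_\ell=\frac{2\|m_\ell\|^2}{g_R^2v^2},\tag{11}$$

where $\|\cdot\|$ is the largest singular value. For $\|m_\ell\|=m_\tau$ one has $\epsilon_\ell\simeq5\times10^{-4}$.

The Schwarz inequality gives $n\ge c^2$ for any number of bidoublets. Solving (11) for $|c|$ yields $|c|\le M_{W_R}^2/m_H^2+\epsilon_\ell$. Inserting this in (1), we find

$$m_h\le v\sqrt{\frac{g_L^2+g_R^2}{2}}\ \min\Big(1,\ \frac{M_{W_R}^2}{m_H^2}+\epsilon_\ell\Big).\tag{12}$$

**Case (B).** The soft terms now enter $\Sigma$, and $\cos2\beta$ is no longer restricted in this way. We need the vacuum values of three groups of terms in the potential:

- $E_{\Phi\Omega}$, the terms bilinear in the bidoublets and linear in $\Omega_R$;
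- $E_{\Phi\Delta}$, the terms bilinear in the bidoublets and bilinear in $\Delta_R,\delta_R$;
- $E_{\Omega\Delta}$, the terms linear in $\Omega_R$ and bilinear in $\Delta_R,\delta_R$.

Conjugate fields are included in this counting. Appendix A shows that (7) holds with $\Sigma v^2=-(E_{\Phi\Omega}+E_{\Phi\Delta})$. We also define

$$F=\tfrac12|a_Rxy|^2,\quad U=F+\tfrac12(g_R^2+g_{B-L}^2)D^2,\quad P=\tfrac12|a_R\omega|^2R^2,\quad\Sigma_0=|\alpha_R\omega|^2,\tag{13}$$

and

$$\bar m^2=\tfrac12v^2\Big[(g_L^2+g_R^2)c^2+\big(|\alpha_L|^2+|\alpha_R|^2\big)|p|^2\Big].\tag{14}$$

We first rescale the neutral fields,

$$\Phi_a\to\sqrt{1+\xi}\,\Phi_a,\qquad(x,y)\to\sqrt{1+t}\,(x,y),\qquad\omega\to(1+\tau)\,\omega.$$

After the stationarity conditions are used, the second order variation of the potential is (Appendix A)

$$\begin{aligned}V^{(2)}={}&\tfrac14\bar m^2v^2\xi^2+Ut^2-\tfrac12(E_{\Phi\Omega}+E_{\Omega\Delta})\tau^2+(2P+E_{\Omega\Delta})\,t\tau\\&+E_{\Phi\Delta}\,\xi t+(E_{\Phi\Omega}+\Sigma_0v^2)\,\xi\tau.\end{aligned}\tag{15}$$

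The variation of the fields has squared norm at least $v^2\xi^2/4$, so $V^{(2)}\ge m_h^2v^2\xi^2/4$. Setting $t=\tau=0$ gives $m_h^2\le\bar m^2$. This is the argument of [4], and the second term in (14) is a triplet $F$-term of the kind studied in [13].

We next set $\tau=t$, for which the coefficient of $\xi t$ is $-(\Sigma-\Sigma_0)v^2$. Non-negativity of the quadratic form $V^{(2)}-m_h^2v^2\xi^2/4$ requires

$$(\bar m^2-m_h^2)\,{\cal V}\ge v^2(\Sigma-\Sigma_0)^2,\qquad{\cal V}=U+2P+\tfrac12(E_{\Omega\Delta}-E_{\Phi\Omega})\ge0.\tag{16}$$

The quantity $\cal V$ still contains unknown soft terms. To remove them we use the charge breaking direction of Kuchimanchi and Mohapatra [2],

$$\Delta_R=x(\tau^+\cos\varphi+\tau^-\sin\varphi),\qquad\delta_R=y(\tau^-\cos\varphi+\tau^+\sin\varphi).$$

Its tangent is a doubly charged state of squared norm $R^2$. By (A.4), the lightest doubly charged mass $m_{++}$ obeys

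$$m_{++}^2R^2\le-2(E_{\Omega\Delta}+E_{\Phi\Delta})-4F-2g_R^2D^2.\tag{17}$$

We use (17) to eliminate $E_{\Omega\Delta}$ from $\cal V$. The terms $F$ and $g_R^2D^2$ cancel, and the remaining soft terms combine into $\Sigma$:

$$(\bar m^2-m_h^2)\Big[|a_R\omega|^2R^2+\tfrac12g_{B-L}^2D^2+\tfrac12\Sigma v^2-\tfrac14m_{++}^2R^2\Big]\ge v^2(\Sigma-\Sigma_0)^2.\tag{18}$$

Both factors on the left are non-negative. No expansion in $v$ has been made.

It remains to eliminate the triplet VEVs. Define

$$\begin{gathered}\lambda=\max\big(g_L^2+g_R^2,\ |\alpha_L|^2+|\alpha_R|^2\big),\qquad\gamma=\max\big(|a_R|,\ g_{B-L}\big),\\\alpha_*^2=\max\big(|\alpha_R|^2,\ \tfrac12\gamma\sqrt\lambda\big),\qquad M_0^2=\tfrac12\lambda v^2,\qquad M_*=\frac{\alpha_*}{g_R}M_{W_R}.\end{gathered}\tag{19}$$

Let $z=2R^2/f^2$, $q=4\Sigma/(\alpha_*^2f^2)$ and $\epsilon=M_0^2/(2\alpha_*^2f^2)$. We assume $\epsilon<1$; for $M_{W_R}=5$ TeV it is of order $10^{-4}$.

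Using $|D|\le R^2$ and $\gamma^2\le4\alpha_*^4/\lambda$, the square bracket in (18) is at most

$$\tfrac14\gamma^2R^2f^2+\tfrac12\Sigma v^2\le\frac{\alpha_*^4f^4}{2\lambda}(z+\epsilon q).$$

Since $4|\omega|^2=(1-z)f^2$, we also have $\Sigma-\Sigma_0\ge\frac14\alpha_*^2f^2(q-1+z)$. For $q>1$ it follows that

$$\bar m^2-m_h^2\ge M_0^2\,\frac{(q-1+z)^2}{4(z+\epsilon q)}\ge M_0^2\big[(1-\epsilon)q-1\big].\tag{20}$$

The last step is $(A+B)^2\ge4AB$, with $A=q-1-\epsilon q$ and $B=z+\epsilon q$. For $q\le1$ the last expression is negative, so the inequality between the outer members holds for all $q$.

Equation (9) states that $q\ge n\,m_H^2/M_*^2$. Therefore

$$m_h^2\le\bar m^2-M_0^2\max(0,\ nr-1),\qquad r\equiv(1-\epsilon)\frac{m_H^2}{M_*^2}.\tag{21}$$

By (5), $\bar m^2\le nM_0^2$. For $r>1$, the function $n-\max(0,nr-1)$ is largest at $n=1/r$. We arrive at

$$\boxed{\ m_h^2\le M_0^2\,\min\Big(1,\ \frac{M_*^2}{(1-\epsilon)\,m_H^2}\Big).\ }\tag{22}$$

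No soft parameter or supersymmetric mass parameter appears in (22).

Suppose that $g_L=g_R=g\simeq0.65$, so that $g_{B-L}\simeq0.43$. If $|\alpha_{L,R}|\le g$ and $|a_R|\le\sqrt2g$, then $\lambda=2g^2$ and $\alpha_*\le g$. Up to relative corrections of order $v^2/f^2$,

$$m_h\le\sqrt2\,M_W,\qquad m_h\,m_H\le\sqrt2\,M_W\,M_{W_R}.\tag{23}$$

At fixed alignment (21) is stronger. For $n=1$ and the same couplings it gives $m_h\le85$ GeV at $m_H=1.2\,M_{W_R}$, and it excludes $m_H>\sqrt2\,M_{W_R}$. Equation (1) allows 113 GeV in both cases.

We now turn to optimality. Fix any couplings with $a_R\alpha_R\ne0$, any real $c,s,p$ obeying (5) with $cp\ne0$, and any $z$ with $0<z<1$. Appendix B constructs a sequence of $CP$-conserving local minima along which $\epsilon\to0$ and

$$\frac{m_h^2}{\bar m^2}\to1,\qquad n\,\frac{m_H^2}{M_{W_R}^2}\to(1-z)\frac{|\alpha_R|^2}{g_R^2}.\tag{24}$$

This has two consequences.

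First, (14) is the least upper bound at given bidoublet VEVs. The statement in [1] that the additional triplets leave (1) unchanged is therefore incorrect, since the triplet $F$-terms survive for suitable soft terms. For $|\alpha_L|=|\alpha_R|\simeq0.72$ and $|p|$ near one, the tree-level mass can reach 125 GeV.

Second, suppose that $|\alpha_R|^2\ge\frac12\gamma\sqrt\lambda$, so that $\alpha_*=|\alpha_R|$. Given any $r>0$, choose $n$ just below $\min(1,1/r)$ and put $z=1-nr$. Let $c^2$ or $p^2$ approach $n$, according to which entry defines $\lambda$. Then (24) shows that $m_h^2$ approaches $M_0^2\min(1,1/r)$.

**In this range of couplings, (22) is thus the least upper bound for every value of $m_H/M_{W_R}$**, in the limit $v\ll f$. The range includes all models with $|a_R|=|\alpha_L|=|\alpha_R|\ge0.46$. For smaller $|\alpha_R|$ the bound remains valid, but we do not claim that it is optimal.

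**Case (C).** Here the right-handed scale lies far above the soft terms, and the MSSM bound is recovered by decoupling [6, 7]. We do not improve on that result.

## 4 Radiative corrections

In [1] the quark–squark contribution $\Delta V_1$ to the effective potential was evaluated without the $D$-terms in the squark masses. We make the same approximation. In model (B) we also omit $\alpha_R\omega$ from the squark mixing terms.

Then $\Delta V_1$ does not depend on the fields which break $SU(2)_R$, and it is invariant under the rotation of the bidoublets. It leaves (7), (9) and (17) unchanged. In (15) it alters only the coefficient of $\xi^2$, through

$$\bar m^2\to\bar m^2+\Delta_{\rm rad},\qquad\Delta_{\rm rad}=\frac2{v^2}\,\frac{\partial^2\Delta V_1}{\partial\xi^2}\bigg|_{\xi=0}.\tag{25}$$

This is the same correction that is added to (1) in [1]. For nearly degenerate stops of mass $M_s$ and mixing parameter $\tilde A_t$, its top–stop part is the familiar expression [14]

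$$\Delta_{\rm rad}\simeq\frac{3m_t^4}{4\pi^2v^2}\Big[\ln\frac{M_s^2}{m_t^2}+\frac{\tilde A_t^2}{M_s^2}\Big(1-\frac{\tilde A_t^2}{12M_s^2}\Big)\Big].$$

The derivations of section 3 go through with $m_h^2$ replaced by $m_h^2-\Delta_{\rm rad}$. In model (B),

$$m_h^2\le M_0^2\min(1,1/r)+\Delta_{\rm rad}.\tag{26}$$

If the observed boson is the lightest one and $\Delta_{\rm rad}<m_h^2$, this gives $r\le M_0^2/(m_h^2-\Delta_{\rm rad})$. Equation (26) is not a complete one-loop bound. We have not controlled the omitted squark terms or the gauge and Higgs loops.

## 5 Quark masses and the decoupling limit

The bounds so far use only the scalar potential. The quark masses restrict $n$ further. Write $M_u=\sum_aY_au_a$, $M_d=\sum_aY_ad_a$ and $Y^2=\sum_a\|Y_a\|^2$. For any phase $\vartheta$,

$$m_t-m_b\le\|M_u-e^{i\vartheta}M_d\|\le Y\,|u-e^{i\vartheta}d|.$$

The minimum of $|u-e^{i\vartheta}d|^2$ is $v^2(1-|s|)$. Hence

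$$n\ge\eta(2-\eta),\qquad\eta=\frac{(m_t-m_b)^2}{Y^2v^2}.\tag{27}$$

As an example take $Y\le\sqrt2(m_t-m_b)/v$, which is about 1.1 for running masses at a few TeV. Then $n\ge3/4$.

In model (A), (11) and $|c|\le\sqrt n$ now give $m_H\le1.08\,M_{W_R}$. With such Yukawa couplings the new factor in (12) acts only in a narrow window, and its practical content is an upper limit on $m_H$. This extends the observation of [11] to arbitrary alignments, phases and numbers of bidoublets.

In model (B) the window is much wider. For $r\ge4/3$ and $n\ge3/4$, the tree-level bound (21) gives

$$m_h^2\le\tfrac14M_0^2\,(7-3r).\tag{28}$$

Stability thus requires $r\le7/3$, that is $m_H\le1.53\,M_*$. If meson mixing requires $m_H\ge30$ TeV [12], the couplings assumed in (23) imply $M_{W_R}>19$ TeV.

In neither model can all the additional Higgs bosons be decoupled at fixed $M_{W_R}$ and fixed dimensionless couplings, however large the soft terms are.

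## 6 The lightest doubly charged Higgs boson

In model (B) the doubly charged scalars are heavy already in the supersymmetric limit [3]. Equation (18) shows that soft terms cannot make the lightest of them arbitrarily heavier. Non-negativity of the square bracket gives

$$m_{++}^2\le4|a_R\omega|^2+2g_{B-L}^2R^2+\frac{2\Sigma v^2}{R^2}.\tag{29}$$

For $v\ll R$ the last term can be neglected, and

$$m_{++}\le\sqrt2\,\frac{\gamma}{g_R}\,M_{W_R}.\tag{30}$$

Conversely, a lower limit on $m_{++}$ reduces the square bracket in (18). It therefore strengthens the bound on $m_h$ whenever $\Sigma\ne\Sigma_0$.

## 7 Conclusions

The lightest Higgs mass in the renormalizable SLRMs considered here is tied to the masses of the flavour changing doublet and of $W_R$, independently of the soft terms.

For the $R$-parity conserving model with $B-L$ neutral triplets, the bound (1) must be replaced by (14) and (22). The first is optimal at given bidoublet VEVs. The second is optimal at given $m_H/M_{W_R}$ when $|\alpha_R|^2\ge\frac12\gamma\sqrt\lambda$. Optimality refers to local minima of the tree-level potential with unrestricted soft terms, before the quark masses are imposed. For the minimal model, (1) is strengthened to (12).

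In both models a heavy flavour changing doublet requires a heavy $W_R$. Once $m_H$ exceeds the scale set by $W_R$, the maximal tree-level mass of the light Higgs boson falls.

## Appendix A: Scalar potential of model (B)

Set the singly charged fields to zero, and write $\Delta_R=x\tau^++x'\tau^-$ and $\delta_R=y\tau^-+y'\tau^+$. The $F$-terms of the singly charged fields then vanish, and $V_F=\sum|\partial W/\partial\phi|^2$ follows from

$$\begin{aligned}W={}&-2\mu_{ab}u_ad_b+\mu_{2R}(xy+x'y')+\tfrac12\mu_{\Omega_R}\omega^2+\tfrac12\mu_{\Omega_L}\omega_L^2\\&-\frac{a_R}{\sqrt2}\,\omega\,(xy-x'y')+\frac{\alpha_L\omega_L-\alpha_R\omega}{\sqrt2}\,(u_1d_2-u_2d_1).\end{aligned}\tag{A.1}$$

The $D$-terms are

$$\begin{aligned}V_D={}&\tfrac18g_L^2c^2v^4+\tfrac12g_R^2\big(\tfrac12cv^2+|x|^2-|x'|^2-|y|^2+|y'|^2\big)^2\\&+\tfrac12g_{B-L}^2\big(|x|^2+|x'|^2-|y|^2-|y'|^2\big)^2.\end{aligned}\tag{A.2}$$

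The soft terms are quadratic invariants, and trilinear terms of the forms $\Omega_L\Phi\Phi$, $\Omega_R\Phi\Phi$ and $\Omega_R\Delta_R\delta_R$. They do not contribute to $E_{\Phi\Delta}$, which is

$$E_{\Phi\Delta}=\tfrac12v^2\big[g_R^2cD+{\rm Re}(a_Rxy\,\alpha_R^*p^*)\big].\tag{A.3}$$

*Rotation of the bidoublets.* Terms with no other $SU(2)_R$ charged field are invariant. So is the term quadratic in $\Omega_R$, because $\langle\Omega_R^\dagger\Omega_R\rangle$ is proportional to the unit matrix. The remaining terms are those in $E_{\Phi\Omega}$ and $E_{\Phi\Delta}$. Each is the scalar product of an $SU(2)_R$ vector bilinear in the bidoublets with a fixed vector. Both vectors point along the third axis in the vacuum, and the first is turned through $2\theta$. These terms are therefore multiplied by $\cos2\theta$. This proves (7), with $\Sigma v^2=-(E_{\Phi\Omega}+E_{\Phi\Delta})$.

*The doubly charged direction.* The singlet bilinears $|x|^2+|x'|^2$, $|y|^2+|y'|^2$ and $xy+x'y'$ do not depend on $\varphi$. The corresponding differences are multiplied by $\cos2\varphi$. Thus

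$$V-V_0=-2(E_{\Omega\Delta}+E_{\Phi\Delta})\sin^2\varphi-\big(F+\tfrac12g_R^2D^2\big)\sin^22\varphi.\tag{A.4}$$

The term of order $\varphi^2$ gives (17).

*The neutral rescalings.* With $x'=y'=0$ and $\omega_L$ fixed, the potential is exactly

$$\begin{aligned}V={}&A_0+A_1\xi+A_2t+\tfrac14\bar m^2v^2\xi^2+Ut^2+(1+\tau)^2\big[A_3+P(1+t)+\tfrac12\Sigma_0v^2(1+\xi)\big]\\&+E_{\Phi\Omega}(1+\xi)(1+\tau)+E_{\Phi\Delta}(1+\xi)(1+t)+E_{\Omega\Delta}(1+t)(1+\tau),\end{aligned}\tag{A.5}$$

with constants $A_i$. Stationarity in $\tau$ gives

$$2A_3+2P+\Sigma_0v^2+E_{\Phi\Omega}+E_{\Omega\Delta}=0.$$

Eliminating $A_3$ from the second order terms yields (15). At a stationary point the second order variation along a curve depends only on its tangent. Hence (7), (15) and (A.4) are all values of the mass matrix on the stated tangent vectors.

## Appendix B: Vacua which approach the bound

We rephase the fields so that $a_R$ and $\alpha_{L,R}$ are real, and take all other parameters real. Choose real $u,d$ with the prescribed $c,s,p$. Choose $x/y$ so that (A.3) vanishes,

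$$g_R^2c\,(x^2-y^2)+a_R\alpha_Rp\,xy=0.$$

This quadratic equation has real nonzero roots. The ratio $\omega/R$ is fixed by $z$. In particular $U$, $P$ and $\Sigma_0$ are positive.

We first restrict the potential to the gauge invariant real linear subspace $\cal S$ defined by

$$\Delta_R=\frac xR\,T,\quad\delta_R=\frac yR\,T^\dagger,\quad\Omega_R=\Omega_R^\dagger,\quad\Phi_a=\frac{u_aH+d_a\tau_2H^*\tau_2}{v},\tag{B.1}$$

with all other scalars set to zero. Here $T$ is a complex triplet and $H$ a complex bidoublet. The desired vacuum has $T=R\tau^+$ and $H={\rm diag}(0,v)$.

Since $xy\omega\ne0$ and $p\omega\ne0$, the two trilinear soft terms containing $\Omega_R$ can be chosen so that

$$E_{\Omega\Delta}=-2(P+U),\qquad E_{\Phi\Omega}=-\Sigma_0v^2.\tag{B.2}$$

It follows that $\Sigma=\Sigma_0$. There are four stationarity conditions on $\cal S$, for the real parts of $T^0$, $\omega$, $H_{22}$ and $H_{11}$. We solve them with the coefficients of ${\rm Tr}\,T^\dagger T$, ${\rm Tr}\,\Omega_R^2$, ${\rm Tr}\,H^\dagger H$ and ${\rm Re}\det H$. Each of these is the restriction to $\cal S$ of quadratic soft terms. All parameters have finite limits as $v/f\to0$.

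The space $\cal S$ has 17 real dimensions, of which six are Goldstone directions. For $v/f\to0$ the remaining eleven behave as follows.

1. For the two neutral singlets, (15) becomes $U(t-\tau)^2+P\tau^2$, which is positive definite.

2. For the doubly charged scalar, (A.4) gives $m_{++}^2R^2=4P+2g_{B-L}^2D^2>0$.

3. To test the singly charged triplet scalar, tilt $\Omega_R$ through an angle $\psi$ at fixed $T$. The term $E_{\Omega\Delta}$ is multiplied by $\cos\psi$. The term $P$ comes from $|[\Omega_R,\Delta_R]|^2+|[\Omega_R,\delta_R]|^2$ and is multiplied by $1-\frac12\sin^2\psi$. The energy rises by $\frac12(P+2U)\psi^2$, so this scalar has positive squared mass.

4. By (7) and (8), the heavy doublet has squared mass $2\Sigma_0/n>0$.

5. The light Higgs boson has diagonal entry $\bar m^2>0$. Its mixing with the singlets vanishes, by (15), (B.2) and $E_{\Phi\Delta}=0$. At a stationary point its mixing with the heavy doublet arises only from quartic terms, and is of order $v^2$. Hence $m_h^2=\bar m^2\,[1+O(v^2/f^2)]$.

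For small $v/f$ we therefore have a minimum on $\cal S$ which is non-degenerate up to gauge transformations.

Finally, add to the full potential $\Lambda^2$ times the squared distance from $\cal S$. This is a gauge invariant real quadratic form, and so it is a sum of soft scalar masses and bilinear terms. It breaks parity softly, as the soft terms of [1] are allowed to do.

For large $\Lambda$ the transverse fields have positive squared masses of order $\Lambda^2$, and are displaced by $O(\Lambda^{-2})$. By the implicit function theorem the minimum persists, and its VEVs and finite masses converge to those on $\cal S$. The displacement is unique, so it preserves electric charge, colour, $R$-parity and $CP$.

We let $\Lambda\to\infty$ first, and then $v/f\to0$. In this limit $m_h^2/\bar m^2\to1$, while $m_H^2\to2|\alpha_R\omega|^2/n$ and $M_{W_R}^2\to\frac12g_R^2f^2$. Since $4|\omega|^2=(1-z)f^2$, this proves (24).

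## References

[1] K. Huitu, P. N. Pandita and K. Puolamäki, hep-ph/9904388; see also Phys. Lett. B 423 (1998) 97.

[2] R. Kuchimanchi and R. N. Mohapatra, Phys. Rev. D 48 (1993) 4352; Phys. Rev. Lett. 75 (1995) 3989.

[3] C. S. Aulakh, K. Benakli and G. Senjanović, Phys. Rev. Lett. 79 (1997) 2188; C. S. Aulakh, A. Melfo, A. Rašin and G. Senjanović, hep-ph/9712551.

[4] D. Comelli and J. R. Espinosa, Phys. Lett. B 388 (1996) 793.

[5] K. S. Babu, X.-G. He and E. Ma, Phys. Rev. D 36 (1987) 878.

[6] K. Puolamäki, hep-ph/0004239.

[7] Y. Zhang, H. An, X. Ji and R. N. Mohapatra, arXiv:0804.0268.

[8] P. Batra, A. Delgado, D. E. Kaplan and T. M. P. Tait, JHEP 0402 (2004) 043.

[9] K. S. Babu and A. Patra, Phys. Rev. D 93 (2016) 055030.

[10] M. Frank, D. K. Ghosh, K. Huitu, S. K. Rai, I. Saha and H. Waltari, arXiv:1408.2423.

[11] M. E. Pospelov, hep-ph/9611422.

[12] K. S. Babu and R. N. Mohapatra, arXiv:0807.0481.

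[13] J. R. Espinosa and M. Quirós, Nucl. Phys. B 384 (1992) 113.

[14] Y. Okada, M. Yamaguchi and T. Yanagida, Prog. Theor. Phys. 85 (1991) 1; J. Ellis, G. Ridolfi and F. Zwirner, Phys. Lett. B 257 (1991) 83; H. E. Haber and R. Hempfling, Phys. Rev. Lett. 66 (1991) 1815.
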